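\documentclass[10pt,a4paper,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fsp{\mathfrak{sp}}
\def\db{\bar\partial}
\def\ddb{i\partial\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

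\title{Harmonic forms of constant length on rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study K\"ahler metrics carrying a primitive harmonic form of constant length. On a rational homogeneous space of a simple group, we show that a single non-zero such form of positive degree forces the metric to be homogeneous. We also prove a splitting theorem for products and a rigidity theorem for compact quotients of bounded symmetric domains. As a consequence we classify the geometrically formal K\"ahler metrics on Hermitian symmetric spaces of compact type. No curvature or symmetry assumption is made on the metric.
\end{abstract}

\section{Introduction}

On a compact symmetric space the harmonic forms are the parallel ones, so they are closed under wedge product. For most Riemannian metrics this fails. Following Kotschick \cite{Ko}, a metric on a closed oriented manifold is called {\bf formal} if all products of harmonic forms are harmonic. For such a metric $\eta\wedge *\eta$ is harmonic whenever $\eta$ is, hence every harmonic form has constant length. Homogeneous metrics also have this last property. Our aim is to prove the converse for K\"ahler metrics on homogeneous varieties.

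\paragraph{Formal metrics on homogeneous spaces.} Three kinds of results are available. There are cohomological obstructions to the existence of formal metrics, see \cite{Ko,KT1,KT2} and, in the K\"ahler case, \cite{Hu,Na,GN}. There are results on metrics of a prescribed shape, such as homogeneous metrics \cite{AZ} or warped products \cite{OP}. Finally there are classifications under a curvature assumption, such as that of B\"ar \cite{Ba} in real dimension four. These results do not describe the formal K\"ahler metrics on a variety which is known to have one. To our knowledge the following was open even for $\Gr(2,4)$.

\begin{question}\label{pb}
Let $X$ be a rational homogeneous space. Find all K\"ahler metrics on $X$ whose harmonic forms have constant length. For $X$ Hermitian symmetric, find all formal K\"ahler metrics on $X$.
\end{question}

We solve this problem. Call a rational homogeneous space $X$ {\bf irreducible} if $\Aut^0(X)$ is simple, and call a metric on $X$ {\bf homogeneous} if it is invariant under a maximal compact subgroup of $\Aut^0(X)$. Our main result only requires the length of one form to be constant.

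\begin{theorem}[see Theorem \ref{thm:hom}]\label{intro:hom}
Let $\omega$ be a K\"ahler metric on an irreducible rational homogeneous space. If some non-zero real primitive harmonic form of positive degree has constant length, then $\omega$ is homogeneous.
\end{theorem}

Non-zero primitive harmonic forms of positive degree exist unless all the even Betti numbers of $X$ are equal to $1$. In that case we call $X$ {\bf minimal}. The list is classical:
\begin{center}
\begin{tabular}{ccc}
Type of $\Aut^0(X)$ & $X$ & $\dim X$\\
\hline
$A_n$ & projective space & $n$\\
$B_n$ & odd-dimensional quadric & $2n-1$\\
$G_2$ & adjoint variety & $5$
\end{tabular}
\end{center}
On a minimal variety the harmonic forms are spanned by the powers of $\omega$, so every K\"ahler metric is formal.

\paragraph{Products.} The next result needs no homogeneity. Let $X_1$ and $X_2$ be compact K\"ahler manifolds of positive dimensions $n_1$ and $n_2$, with K\"ahler classes $\kappa_1$ and $\kappa_2$.

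\begin{theorem}[see Theorem \ref{thm:prod}]\label{intro:prod}
Let $\omega$ be a K\"ahler metric on $X_1\times X_2$ in the class $\kappa_1+\kappa_2$. The harmonic representative of $n_2\kappa_1-n_1\kappa_2$ has constant length if and only if $\omega$ is a product metric.
\end{theorem}

Together, these theorems answer Problem \ref{pb}.

\begin{corollary}[see Theorem \ref{thm:class} and Corollary \ref{cor:formal}]
Let $X=X_1\times\cdots\times X_r$ be a product of irreducible rational homogeneous spaces and let $\omega$ be a K\"ahler metric on $X$.
\begin{enumerate}
\item All harmonic forms of $\omega$ have constant length if and only if $\omega$ is a product of K\"ahler metrics $\omega_j$ on the $X_j$, with $\omega_j$ homogeneous whenever $X_j$ is not minimal.
\item If $X$ is Hermitian symmetric, these metrics are exactly the formal K\"ahler metrics.
\end{enumerate}
\end{corollary}

For example, up to scaling and automorphisms, the Pl\"ucker metric is the only formal K\"ahler metric on $\Gr(k,N)$ for $2\leq k\leq N-2$. We make no claim about formal metrics which are not K\"ahler.

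\paragraph{Quotients of bounded domains.} The same method applies in the non-compact type. The following statement may be compared with the metric rigidity theorem of Mok \cite{Mok}, whose hypothesis is a sign condition on the curvature.

\begin{theorem}[see Theorem \ref{thm:dom}]
Let $X$ be a compact smooth quotient of an irreducible bounded symmetric domain by a lattice in the identity component of its automorphism group. Let $\omega_0$ be the Bergman metric, and let $\eta_0$ be a non-zero real primitive form of positive degree induced by an invariant form on the domain. Then $\omega_0$ is the only K\"ahler metric in its class for which the harmonic representative of $[\eta_0]$ has constant length.
\end{theorem}

\paragraph{Convexity.} Asking a harmonic form to have constant length is a scalar equation on the K\"ahler potential. For a holomorphic volume form this is Calabi's equation. For a class of type $(p,p)$ the harmonic representative moves with the metric, and the equation is not local. The main point of the paper is that it is nevertheless monotone along geodesics in the space of K\"ahler metrics (Proposition \ref{prop:var}). The sign comes from the pointwise Hodge--Riemann relations in degree $2p-1$.

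To pass from monotonicity to uniqueness we use the approximate geodesics of Chen \cite{Ch} and a perturbation argument borrowed from the work of Berman and Berndtsson \cite{BB} on extremal metrics, which has its origin in \cite{BM}. This argument only asks for approximate solutions of the linearised equation, so we never need ellipticity. The obstructions to solving it are Hamiltonian vector fields preserving a primitive form. We determine them in Section \ref{sec:sym}, using the weights of a maximal torus at a fixed point.

\paragraph{Notations.} All manifolds are connected. We identify a K\"ahler metric with its K\"ahler form $\omega$ and we write $n$ for the complex dimension. We often omit the wedge symbol next to forms of even degree. The adjoint of $\omega\wedge-$ is denoted by $\Lambda$. A form $\beta$ of degree $k\leq n$ is primitive if $\beta\,\omega^{n-k+1}=0$, or equivalently if $\Lambda\beta=0$.

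For a real function $f$, let $v_f$ be the vector field of type $(1,0)$ defined by $\iota_{v_f}\omega=i\db f$, and set $|\partial f|^2=v_f(f)\geq 0$. The real vector field $\xi_f=i(v_f-\bar v_f)$ satisfies $\iota_{\xi_f}\omega=-df$. It is the Hamiltonian vector field of $f$. Lie derivatives are denoted by $\cL$.

\section{Variation of primitive harmonic forms}

In this section $X$ is any compact K\"ahler manifold.

\subsection{Reminders on Hodge theory}

We use the following standard facts, for which we refer to \cite[Chapter 6]{Vo} and, for the last one, to \cite[Chapter 7]{Kod}. Let $\Delta=\Delta_\partial=\Delta_{\db}$ be the Laplacian and let $\cG$ be its Green operator.
\begin{enumerate}
\item[(H1)] If $\beta$ is primitive of type $(r,s)$ and $k=r+s$, then $i^{r-s}(-1)^{k(k-1)/2}\beta\wedge\bar\beta\,\omega^{n-k}=c\,|\beta|^2\omega^n$, where $c>0$ only depends on $n$ and $k$.
\item[(H2)] The operators $\Delta$ and $\cG$ commute with $\partial,\db,\partial^*,\db^*,\Lambda$ and $\omega\wedge-$. The operator $\Lambda$ commutes with $\partial^*$ and $\db^*$, and $[\Lambda,\partial]=i\db^*$. Each of $\partial,\partial^*$ anticommutes with each of $\db,\db^*$.
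\item[(H3)] An exact real $(p,p)$-form is equal to $\ddb\gamma$ for a real $(p-1,p-1)$-form $\gamma$.
\item[(H4)] The harmonic representative of a primitive class is primitive. A closed primitive $(p,p)$-form is harmonic.
\item[(H5)] The harmonic representative of a fixed class varies smoothly in smooth families of metrics.
\end{enumerate}

\begin{lemma}\label{lem:gauge}
Let $b$ be a form of type $(p-1,p)$ with zero harmonic part, such that $\partial b$ and $\db b$ are primitive. Then $b$ is the sum of a primitive form and of a $\partial\db$-exact form, both of type $(p-1,p)$.
\end{lemma}

\begin{proof}
The operators $P=\partial^*\cG\partial$ and $Q=\db^*\cG\db$ preserve types. We have
$$b=(1-P)(1-Q)b+Pb+Qb-PQb.$$
Since $b$ has no harmonic part, the first term is $\partial\partial^*\db\db^*\cG^2b=-\partial\db\,\partial^*\db^*\cG^2b$. By (H2) and the assumption, $\Lambda Pb=\Lambda Qb=0$. It follows that $\Lambda\partial Qb=[\Lambda,\partial]Qb=i\db^*Qb=0$, so that $\Lambda PQb=0$ as well.
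\end{proof}

\subsection{The variation formula}

Fix a K\"ahler class $\kappa$, an integer $p$ with $1\leq p\leq n/2$, and a non-zero real class $z\in H^{p,p}(X)$ which is primitive for $\kappa$. Set $m=n-2p$ and $V=\int_X\kappa^n$. By (H1) and (H4) we may rescale $z$ so that $(-1)^p\int_Xz^2\kappa^m=V$. For a K\"ahler metric $\omega$ in $\kappa$, let $\eta_\omega$ be the harmonic representative of $z$ and set
$$\mu_\omega=(-1)^p\,\eta_\omega^2\,\omega^m=c\,|\eta_\omega|^2\omega^n.$$
This is a non-negative measure of total mass $V$.

\begin{definition}
The metric $\omega$ is called {\bf $z$-uniform} if $\eta_\omega$ has constant length, or equivalently if $\mu_\omega=\omega^n$.
\end{definition}

Fix a K\"ahler metric $\omega_0$ in $\kappa$. Let $\cH$ be the set of smooth real functions $u$ such that $\omega_u=\omega_0+\ddb u$ is positive. For $u\in\cH$ we write $\eta_u$ and $\mu_u$ for $\eta_{\omega_u}$ and $\mu_{\omega_u}$.

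\begin{proposition}\label{prop:var}
Let $(u_t)$ be a smooth path in $\cH$. Fix $t$, and set $\omega=\omega_{u_t}$, $\eta=\eta_{u_t}$, $\mu=\mu_{u_t}$ and $f=\dot u_t$. Then
$$\frac{d}{dt}\int_X\dot u_t\,\mu_{u_t}\ \geq\ \int_X\big(\ddot u_t-|\partial f|^2\big)\,\mu,$$
where the norm is computed with $\omega$. If equality holds, then the Hamiltonian vector field of $f$ for $\omega$ satisfies $\cL_{\xi_f}\eta=0$.
\end{proposition}

\begin{proof}
The form $\dot\eta$ is exact, real and of type $(p,p)$. By (H3) we may write $\dot\eta=\ddb\gamma$ with $\gamma$ real. Set $v=v_f$ and consider the two forms of type $(p-1,p)$
$$a=\iota_v\eta\quad\textrm{and}\quad b=a-i\db\gamma.$$

We first show that $\gamma$ can be chosen so that $b$ is primitive. The relation $\eta\,\omega^{m+1}=0$ holds for all $t$. Contracting it with $v$ and differentiating it in $t$, we get
\begin{equation}\label{eq:prim}
a\,\omega^{m+1}=-(m+1)\,i\db f\,\eta\,\omega^m\quad\textrm{and}\quad\partial\db\Theta=0,
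\end{equation}
where $\Theta=\gamma\,\omega^{m+1}+(m+1)f\eta\,\omega^m$. Therefore
\begin{equation}\label{eq:b}
b\,\omega^{m+1}=-i\db\Theta,\qquad\partial b\,\omega^{m+1}=0,\qquad\db b\,\omega^{m+1}=0.
\end{equation}
The forms $\partial b$ and $\db b$ have degree $n-m$, so they are primitive. The form $b$ has degree $n-m-1$, and multiplication by $\omega^{m+1}$ is injective in this degree and commutes with harmonic projection. The first equality in \eqref{eq:b} thus shows that $b$ has zero harmonic part, and Lemma \ref{lem:gauge} applies. Now let $\sigma$ be any form of type $(p-2,p-1)$. Replacing $\gamma$ by the real form $\gamma+\partial\sigma+\db\bar\sigma$ does not change $\ddb\gamma$ and adds $\ddb\sigma$ to $b$. We may therefore assume that $b$ is primitive.

We now compute the derivative. Since $\dot\omega=\ddb f$, integration by parts gives
$$\frac{d}{dt}\int_X\dot u_t\,\eta^2\omega^m=\int_X\ddot u_t\,\eta^2\omega^m-2\int_X\partial f\wedge i\db\gamma\;\eta\,\omega^m-m\int_X\partial f\wedge i\db f\;\eta^2\omega^{m-1},$$
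the last term being absent for $m=0$. The form $\partial f\,\eta^2\omega^m$ vanishes because it has type $(n+1,n)$. Contracting it with $v$ gives
$$|\partial f|^2\eta^2\omega^m=2\,\partial f\wedge a\;\eta\,\omega^m+m\,\partial f\wedge i\db f\;\eta^2\omega^{m-1}.$$
Combining the last two formulas, we obtain
\begin{equation}\label{eq:der}
\frac{d}{dt}\int_X\dot u_t\,\eta^2\omega^m=\int_X\big(\ddot u_t-|\partial f|^2\big)\eta^2\omega^m+2\int_X\partial f\wedge b\;\eta\,\omega^m.
\end{equation}
We have $\bar b=\bar a+i\partial\gamma$, and $\int_X\partial\gamma\wedge b\,\omega^{m+1}=0$ by \eqref{eq:b} and Stokes' formula. Using the conjugate of the first equality in \eqref{eq:prim}, we get
$$\int_X\bar b\wedge b\,\omega^{m+1}=\int_X\bar a\wedge b\,\omega^{m+1}=(m+1)\,i\int_X\partial f\wedge b\;\eta\,\omega^m.$$
As $b$ has odd degree, \eqref{eq:der} becomes
$$\frac{d}{dt}\int_X\dot u_t\,\mu_{u_t}=\int_X\big(\ddot u_t-|\partial f|^2\big)\mu+\frac{2}{m+1}\int_X(-1)^p\,i\,b\wedge\bar b\,\omega^{m+1}.$$
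For $(r,s)=(p-1,p)$ the factor in (H1) is $i^{-1}(-1)^{p-1}=(-1)^pi$. The last term is therefore a positive multiple of $\int_X|b|^2\omega^n$, which proves the inequality.

In case of equality we have $b=0$, that is $\iota_v\eta=i\db\gamma$. Since $\gamma$ is real, this gives $\iota_{\xi_f}\eta=i(a-\bar a)=-d\gamma$. As $\eta$ is closed, Cartan's formula yields $\cL_{\xi_f}\eta=0$.
\end{proof}

\subsection{A uniqueness criterion}

Assume from now on that $\omega_0$ is $z$-uniform, and write $\eta_0=\eta_{\omega_0}$. Orthogonality of functions refers to $L^2(\omega_0^n)$. Define a linear operator $D$ on $C^\infty(X,\RR)$ by
$$(Df)\,\omega_0^n=\frac{d}{ds}\Big|_{s=0}\big(\mu_{sf}-\omega_{sf}^n\big).$$

\begin{lemma}\label{lem:range}
Let $W\subset C^\infty(X,\RR)$ be a finite-dimensional subspace stable under $D$, and let $W_0=\{f\in W\mid\cL_{\xi_f}\eta_0=0\}$. Then $D(W)$ contains every element of $W$ orthogonal to $W_0$.
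\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:var} to the path $u_s=sf$ at $s=0$. Since $\mu_0=\omega_0^n$, and since the derivative of $\int_Xf\omega_{sf}^n$ at $s=0$ is $-\int_X|\partial f|^2\omega_0^n$, we get $\int_Xf(Df)\,\omega_0^n\geq0$, and equality implies $\cL_{\xi_f}\eta_0=0$. The orthogonal of $D(W)$ in $W$ is thus contained in $W_0$.
\end{proof}

We shall need the existence of approximate geodesics.

\begin{theorem}[Chen \cite{Ch}, see also \cite{Bl}]\label{thm:chen}
For all $u_0,u_1\in\cH$ and $\varepsilon>0$, there is a smooth path $(u_t)_{t\in[0,1]}$ in $\cH$ from $u_0$ to $u_1$ such that
$$\big(\ddot u_t-|\partial\dot u_t|^2_{\omega_{u_t}}\big)\,\omega_{u_t}^n=\varepsilon\,\omega_0^n.$$
\end{theorem}

The proof of the next result follows the strategy of \cite{BB}.

\begin{proposition}\label{prop:crit}
Let $\omega_0$ and $\omega$ be two $z$-uniform metrics in $\kappa$ and set $h=\omega^n/\omega_0^n-1$. If $h$ is a uniform limit of functions in the image of $D$, then $\omega=\omega_0$.
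\end{proposition}

\begin{proof}
Write $\omega=\omega_\varphi$ with $\varphi\in\cH$ and set $C=\|\varphi\|_\infty+1$. Let $\mathcal E$ be the Monge--Amp\`ere energy on $\cH$. It is characterised by $\mathcal E(0)=0$ and $\frac{d}{dt}\mathcal E(u_t)=\int_X\dot u_t\,\omega_{u_t}^n$, and in particular $|\mathcal E(u)-\mathcal E(u')|\leq V\|u-u'\|_\infty$. Set $\mathcal J(u)=\int_Xu\,\omega^n-\mathcal E(u)$. Integrating along the path $t\varphi$, we find
$$\mathcal J(\varphi)=-\int_0^1(1-t)\sum_{k=0}^{n-1}\int_Xi\partial\varphi\wedge\db\varphi\;\omega^k\,\omega_{t\varphi}^{n-1-k}\,dt.$$
This number is negative unless $\varphi$ is constant. It is therefore enough to prove that $\mathcal J(\varphi)\geq0$.

Let $\delta>0$ and choose $f$ with $\|Df+h\|_\infty\leq\delta$. For all small enough $s>0$ we have $sf\in\cH$, $\|\varphi-sf\|_\infty\leq C$, $\omega_0^n\leq2\omega_{sf}^n$ and
\begin{equation}\label{eq:approx}
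\big|(\mu_{sf}-\omega_{sf}^n)+s(\omega^n-\omega_{sf}^n)\big|\leq2\delta s\,\omega_0^n.
\end{equation}
Indeed, the form inside the absolute value is $s(Df+h)\omega_0^n+O(s^2)$. Fix such an $s$. Let $0<\varepsilon\leq1$ and let $(u_t)$ be the path from $u_0=sf$ to $u_1=\varphi$ given by Theorem \ref{thm:chen}. Set
$$x(t)=\int_X\dot u_t\,\mu_{u_t},\qquad y(t)=\int_X\dot u_t\,\omega^n,\qquad e(t)=\int_X\dot u_t\,\omega_{u_t}^n.$$
We have $x'\geq0$ by Proposition \ref{prop:var}, and $y'\geq0$ because $\ddot u_t\geq0$. Integration by parts gives $e'=\varepsilon V$. Since $\omega$ is $z$-uniform, $x(1)=e(1)$. It follows that
\begin{equation}\label{eq:mono}
x(0)-e(0)\leq\varepsilon V\quad\textrm{and}\quad y(t)-e(t)\geq y(0)-e(0)-\varepsilon V\ \textrm{ for all }t.
\end{equation}

We next bound $\dot u_0$. By convexity in $t$ we have $\dot u_0\leq u_1-u_0\leq C$, so that $|\dot u_0|\leq2C-\dot u_0$. Moreover $e(0)\geq\mathcal E(\varphi)-\mathcal E(sf)-\varepsilon V\geq-2CV$. Hence
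$$\int_X|\dot u_0|\,\omega_0^n\leq2\int_X|\dot u_0|\,\omega_{sf}^n\leq2\big(2CV-e(0)\big)\leq8CV.$$
Pairing \eqref{eq:approx} with $\dot u_0$ now gives $(x(0)-e(0))+s(y(0)-e(0))\geq-16CV\delta s$. Together with \eqref{eq:mono} this yields
$$\mathcal J(\varphi)-\mathcal J(sf)=\int_0^1\big(y(t)-e(t)\big)dt\geq-16CV\delta-\varepsilon V\Big(1+\frac1s\Big).$$
We let $\varepsilon$, then $s$, then $\delta$ tend to $0$ and obtain $\mathcal J(\varphi)\geq\mathcal J(0)=0$.
\end{proof}

\section{Hamiltonian symmetries of primitive forms}\label{sec:sym}

In view of Lemma \ref{lem:range}, we need to know which Hamiltonian vector fields preserve $\eta_0$. We work in a setting which covers both irreducible rational homogeneous spaces and irreducible bounded symmetric domains.

Let $H$ be a connected real Lie group whose Lie algebra $\fh$ has a simple complexification $\fg$. Let $L\subset H$ be a compact subgroup, with Lie algebra $\fl$, containing a torus $T$ whose complexified Lie algebra $\ft_\CC$ is a Cartan subalgebra of $\fg$. Assume that $M=H/L$ is simply connected of real dimension $2n$, and that it carries an $H$-invariant symplectic form $\omega_0$. Let $\eta_0$ be a non-zero real $H$-invariant primitive form of degree $2p$, with $1\leq p\leq n/2$.

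Denote by $\cN$ the space of real analytic functions $f:M\to\RR$ such that $\cL_{\xi_f}\eta_0=0$, and by $\fn$ the Lie algebra of the vector fields $\xi_f$ for $f\in\cN$. Both are stable under $H$. Since $M$ is simply connected, $\fn$ contains the vector fields coming from $\fh$.

\subsection{A finiteness result}

Let $o\in M$ be the base point and set $E=T_oM\otimes\CC$. Let $\Phi$ and $\Phi_L$ be the sets of roots of $\fg$ and $\fl_\CC$. Then $E$ is the sum of the one-dimensional weight spaces $E_\alpha$ for $\alpha\in\Phi\setminus\Phi_L$. Complex conjugation exchanges $E_\alpha$ and $E_{-\alpha}$, and $\omega_0$ pairs $E_\alpha$ only with $E_{-\alpha}$. We call a subspace of $E$ {\bf admissible} if it is stable under $T$ and under conjugation. Such a subspace is a sum of planes $E_\alpha\oplus E_{-\alpha}$. It is therefore symplectic, and its orthogonal is again admissible.

We use $\omega_0$ to identify $E^\vee$ with $E$, and $\fsp(E)$ with $S^2E$ endowed with the Poisson bracket. Let $\fn_o\subset\fn_\CC$ be the subalgebra of vector fields vanishing at $o$. It acts on $\fn_\CC/\fn_o=E$, and we denote its image in $\fsp(E)=S^2E$ by $\fs$. This subalgebra is stable under $T$ and under conjugation, and it contains the image of $\fl_\CC$.

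The first step is the classical link between infinite type and elements of rank one, see \cite{GQS}.

\begin{lemma}\label{lem:rank1}
If $\cN$ is infinite-dimensional, there is a non-zero admissible subspace $U$ with $S^2U\subset\fs$.
\end{lemma}

\begin{proof}
Let $N_k\subset S^kE$ be the space of Taylor terms of degree $k$ of the functions in $\cN_\CC$ which vanish to order at least $k$ at $o$. We have $N_2=\fs$. A non-zero analytic function vanishes to finite order, so $\bigoplus_kN_k$ is infinite-dimensional. Since $\cN$ is stable under the vector fields of $\fh$, which span the tangent space at $o$, the space $\bigoplus_kN_k$ is stable under partial derivatives. Its annihilator is thus a homogeneous ideal of infinite codimension in the ring of polynomial functions on $E$. By the Nullstellensatz this ideal has a zero $w\neq0$. In degree $2$ this means that $w^2\in\fs$.

The set $\{[w]\in\PP(E)\mid w^2\in\fs\}$ is therefore a non-empty projective variety. It is stable under $T$, hence under its complexification. By Borel's fixed point theorem it contains one of the lines $E_\alpha$. Conjugating, it also contains $E_{-\alpha}$. The bracket of the two corresponding squares spans $E_\alpha\cdot E_{-\alpha}$, so we may take $U=E_\alpha\oplus E_{-\alpha}$.
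\end{proof}

\begin{lemma}\label{lem:full}
If there is a non-zero admissible subspace $U$ with $S^2U\subset\fs$, then $\fs=\fsp(E)$.
\end{lemma}

\begin{proof}
Choose $U$ maximal with this property and let $U'$ be its orthogonal. We have to prove that $U'=0$.

We first show that $\fs$ preserves $U$ and $U'$. The decomposition $S^2E=S^2U\oplus(U\cdot U')\oplus S^2U'$ is the isotypic decomposition under $\fsp(U)=S^2U$. Hence
$$\fs=S^2U\oplus(U\cdot Z)\oplus(\fs\cap S^2U')$$
for a unique subspace $Z\subset U'$, which is admissible. For $u,u'\in U$ and $y,y'\in Z$ we have
$$\{uy,u'y'\}=\omega_0(u,u')\,yy'+\omega_0(y,y')\,uu'.$$
It follows that $S^2(U\oplus Z)\subset\fs$. By maximality $Z=0$, proving the claim.

Let $F$ be one of $U$ and $U'$. Since $F$ is stable under $\fs$, the formula
$$\tau_F(\xi(o),\xi'(o))=[\xi,\xi'](o)\ \ (\textrm{mod }F),\qquad\textrm{for }\xi,\xi'\in\fn_\CC\textrm{ with }\xi(o),\xi'(o)\in F,$$
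defines a linear map $\tau_F:\bigwedge^2F\to E/F$. It is $\fs$-equivariant by the Jacobi identity. The algebra $\fsp(U)$ acts trivially on $U'$ and has no non-zero invariant in $E/U'$, so $\tau_{U'}=0$. It acts trivially on $E/U$, so $\tau_U=\omega_0|_U\otimes y$ for some $y\in E/U$. Equivariance under $\ft$ forces $y$ to have weight $0$. Hence $y=0$ and $\tau_U=0$.

Let $R$ and $R'$ be the sets of weights of $U$ and $U'$. They are symmetric and $\Phi=\Phi_L\sqcup R\sqcup R'$. Recall that $[\fg_\alpha,\fg_\beta]=\fg_{\alpha+\beta}$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots. The vanishing of $\tau_U$ and $\tau_{U'}$ and the stability of $U$ under $\fl_\CC$ therefore give
$$(R+R)\cap R'=\emptyset,\qquad(R'+R')\cap R=\emptyset,\qquad(\Phi_L+R)\cap R'=\emptyset.$$
Let $\alpha\in R$ and $\beta\in R'$. The equality $\beta=(\alpha+\beta)+(-\alpha)$ shows that $\alpha+\beta\notin R\cup\Phi_L\cup\{0\}$, and the equality $\alpha=(\alpha+\beta)+(-\beta)$ shows that $\alpha+\beta\notin R'$. Thus $[\fg_\alpha,\fg_\beta]=0$.

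Let $\mathfrak a$ be the subalgebra generated by the $\fg_\alpha$ for $\alpha\in R$. It is normalised by $\fl_\CC$ and centralised by the $\fg_\beta$ for $\beta\in R'$, so it is a non-zero ideal of $\fg$. Hence $\mathfrak a=\fg$. The $\fg_\beta$ for $\beta\in R'$ are then central, which implies $R'=\emptyset$.
\end{proof}

\begin{proposition}\label{prop:finite}
The space $\cN$ is finite-dimensional.
\end{proposition}

\begin{proof}
Otherwise $\fs=\fsp(E)$ by Lemmas \ref{lem:rank1} and \ref{lem:full}. The value of $\eta_0$ at $o$ is non-zero and is killed by $\fs$. The only alternating forms of degree $2p$ invariant under $\fsp(E)$ are the multiples of $\omega_0^p$. Since $p\geq1$ we have $\omega_0^p\,\omega_0^{n-2p+1}\neq0$, contradicting the fact that $\eta_0$ is primitive.
\end{proof}

\subsection{The compact case}

Let $X$ be an irreducible rational homogeneous space. Let $G$ be the universal cover of $\Aut^0(X)$, and let $K\subset G$ be a maximal compact subgroup, with Lie algebra $\fk$. Then $X=K/L$ where $L$ contains a maximal torus $T$ of $K$. We apply the above with $H=K$ and with $\omega_0$ a $K$-invariant K\"ahler form.

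\begin{proposition}\label{prop:compact}
In this situation we have $\fn=\fk$.
\end{proposition}

\begin{proof}
Identify $\fn$ with the space of functions in $\cN$ of mean zero, endowed with the Poisson bracket. It is finite-dimensional by Proposition \ref{prop:finite}, and the $L^2$ product is an invariant scalar product on it. A central element is a $K$-invariant function, hence vanishes. So $\fn$ is a compact semi-simple Lie algebra. The corresponding simply connected group $N$ is compact. As $X$ is compact, the action of $\fn$ integrates to an action of $N$, which preserves $\omega_0$.

Choose an $N$-invariant almost complex structure $J'$ compatible with $\omega_0$. It is in particular $K$-invariant. As a real representation of $T$, the space $T_oX$ is a sum of pairwise non-isomorphic irreducible planes. Each of them carries exactly two $T$-invariant complex structures, only one of which is positive for $\omega_0$. Thus $J'$ agrees with the complex structure of $X$ at $o$, and hence everywhere. The image of $N$ is therefore a compact subgroup of $\Aut^0(X)$ containing the image of $K$. The result follows from the maximality of $K$.
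\end{proof}

\section{Rigidity results}

\subsection{Irreducible rational homogeneous spaces}

We keep the notation $X$, $G$ and $K$ of the previous subsection. Write $X=G/P$. Let $V_1,\dots,V_\rho$ be the fundamental representations of $G$ attached to the marked nodes of $P$, endowed with $K$-invariant Hermitian products. For $x\in X$, let $x_j\in V_j$ be a vector representing the image of $x$ under the natural map $X\to\PP(V_j)$. Every K\"ahler class $\kappa$ on $X$ contains a $K$-invariant K\"ahler form
$$\omega_0=\sum_ja_j\,\ddb\log\|x_j\|^2,\qquad\textrm{with }a_j\in\RR_{>0}.$$
Up to additive constants, the Hamiltonians of the vector fields of $\fk$ are the functions
$$f_A(x)=\sum_ja_j\frac{\langle Ax_j,x_j\rangle}{\|x_j\|^2},\qquad\textrm{for }A\in i\fk.$$
We have $\int_Xf_A\,\omega_0^n=0$, because $\fk$ has no non-zero invariant linear form.

The following is a version of the balancing lemma of Bourguignon, Li and Yau \cite{BLY}, see also \cite{BG}. We give the proof.

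\begin{lemma}\label{lem:bal}
Let $\omega$ be a K\"ahler metric in $\kappa$. There exists $g\in G$ such that $\int_Xf_A\,(g^*\omega)^n=0$ for all $A\in i\fk$.
\end{lemma}

\begin{proof}
For $g\in G$ set
$$\psi_g(x)=\sum_ja_j\log\frac{\|gx_j\|^2}{\|x_j\|^2}\quad\textrm{and}\quad\Psi(g)=\int_X\psi_g\,\omega^n.$$
Let $\ell$ be a linear form of norm $1$ on $V_j$. The function $\log(|\ell(x_j)|^2/\|x_j\|^2)$ is $a_j^{-1}\omega_0$-plurisubharmonic. Since the $x_j$ span $V_j$, its supremum is bounded below independently of $\ell$. By the standard $L^1$ estimate for such functions, its integral against $\omega^n$ is bounded below independently of $\ell$.

Let $\|g\|_j$ be the operator norm of $g$ on $V_j$. There is an $\ell$ as above such that $\|gx_j\|\geq\|g\|_j\,|\ell(x_j)|$ for all $x$. Hence $\Psi(g)\geq2\sum_ja_j\log\|g\|_j-C$ for a constant $C$. Each map $G\to{\rm SL}(V_j)$ is proper, so the continuous function $\Psi$ tends to infinity at infinity. It has a minimum at some $g_0\in G$.

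For $g'\in G$ we have $\psi_{g'g_0}=\psi_{g'}\circ g_0+\psi_{g_0}$. Taking $g'=\exp(tA)$ and differentiating at $t=0$, we get $\int_X(f_A\circ g_0)\,\omega^n=0$. We may thus take $g=g_0^{-1}$.
\end{proof}

\begin{theorem}\label{thm:hom}
Let $X$ be an irreducible rational homogeneous space and let $\omega$ be a K\"ahler metric on $X$. Assume that there is a non-zero real primitive harmonic form of positive degree and of constant length. Then $g^*\omega$ is $K$-invariant for some $g\in G$.
\end{theorem}

\begin{proof}
Let $\kappa=[\omega]$ and let $z$ be the class of the given form. Since $H^{r,s}(X)=0$ for $r\neq s$, this class has type $(p,p)$ with $1\leq p\leq n/2$. After rescaling $z$, the metric $\omega$ is $z$-uniform. The group $G$ acts trivially on cohomology, so the metrics $g^*\omega$ are also $z$-uniform. By Lemma \ref{lem:bal} we may assume that $h=\omega^n/\omega_0^n-1$ is orthogonal to all the $f_A$. It is also orthogonal to the constants.

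The harmonic representative $\eta_0$ of $z$ for $\omega_0$ is $K$-invariant, hence $\omega_0$ is $z$-uniform. By Proposition \ref{prop:compact}, the space $\cN$ is spanned by the constants and the $f_A$. So $h$ is orthogonal to $\cN$.

By the Peter--Weyl theorem, $h$ is a uniform limit of functions $h'$ obtained by convolving $h$ with real representative functions on $K$. Each $h'$ is orthogonal to $\cN$, since $\cN$ is stable under $K$. It lies in a finite sum $W$ of isotypic components of $C^\infty(X,\RR)$. The space $W$ is finite-dimensional and consists of analytic functions. It is stable under $D$, because $D$ commutes with $K$. With the notation of Lemma \ref{lem:range} we have $W_0\subset\cN$, hence $h'\in D(W)$. Proposition \ref{prop:crit} now gives $\omega=\omega_0$.
\end{proof}

\subsection{Products}

Let $X_1$ and $X_2$ be compact K\"ahler manifolds of positive dimensions $n_1$ and $n_2$, with K\"ahler classes $\kappa_1$ and $\kappa_2$. Set $X=X_1\times X_2$ and $\kappa=\kappa_1+\kappa_2$. Since $\kappa_j\kappa^{n-1}=\frac{n_j}{n}\kappa^n$, the class $n_2\kappa_1-n_1\kappa_2$ is primitive.

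\begin{theorem}\label{thm:prod}
Let $\omega$ be a K\"ahler metric in $\kappa$. The harmonic representative of $n_2\kappa_1-n_1\kappa_2$ has constant length if and only if $\omega$ is a product metric.
\end{theorem}

\begin{proof}
For a product metric $\omega_1+\omega_2$, this class is represented by the parallel form $n_2\omega_1-n_1\omega_2$. This proves one implication.

Conversely, assume that the length is constant for $\omega$. By Yau's theorem \cite{Yau}, every smooth positive volume form of the right total mass is the volume form of a K\"ahler metric in a given K\"ahler class. We may therefore choose $\omega_j$ in $\kappa_j$ such that $\omega_j^{n_j}$ is a constant multiple of the push-forward of $\omega^n$ to $X_j$. Set $\omega_0=\omega_1+\omega_2$. The measures $\omega^n$ and $\omega_0^n$ have the same push-forwards to $X_1$ and to $X_2$. So $h=\omega^n/\omega_0^n-1$ is orthogonal to all functions pulled back from either factor.

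Let $\Box_j=\tr_{\omega_j}\ddb$ act along $X_j$. Expanding the smooth function $h$ in eigenfunctions, we see that it is a uniform limit of linear combinations of products $f=f_1f_2$, where $f_j$ is a function on $X_j$ with $\Box_jf_j=-\lambda_jf_j$ and $\lambda_j>0$. By Proposition \ref{prop:crit}, it is enough to show that such an $f$ lies in the image of $D$.

Let $\eta_s$ be the harmonic representative of $n_2\kappa_1-n_1\kappa_2$ for $\omega_{sf}$, and let $B_s=\omega_{sf}^{-1}\eta_s$ be the associated endomorphism of the holomorphic tangent bundle. It has trace zero. The endomorphism $B_0$ acts by $n_2$ along $X_1$ and by $-n_1$ along $X_2$, so $\tr B_0^2=n_1n_2n$. By (H1) we have $\mu_{sf}/\omega_{sf}^n=\tr B_s^2/\tr B_0^2$. At $s=0$, write $\dot\eta=\ddb\gamma$ with $\gamma$ a function of mean zero. Then
$$\dot B=\omega_0^{-1}(\ddb\gamma)-\omega_0^{-1}(\ddb f)\,B_0.$$
The equality $\tr\dot B=0$ reads $(\Box_1+\Box_2)\gamma=(n_2\Box_1-n_1\Box_2)f$, which gives
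$$\gamma=\frac{n_2\lambda_1-n_1\lambda_2}{\lambda_1+\lambda_2}\,f.$$
We deduce that
$$\tr(B_0\dot B)=(n_2\Box_1-n_1\Box_2)\gamma-(n_2^2\Box_1+n_1^2\Box_2)f=\frac{n^2\lambda_1\lambda_2}{\lambda_1+\lambda_2}\,f.$$
Therefore $Df=\frac{2n}{n_1n_2}\,\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}\,f$ is a non-zero multiple of $f$.
\end{proof}

\subsection{Classification}

By a theorem of Borel and Remmert \cite{BR}, a compact K\"ahler manifold on which the group of biholomorphisms acts transitively is a product $X=A\times X_1\times\cdots\times X_r$. Here $A$ is a complex torus, possibly a point, and the $X_j$ are irreducible rational homogeneous spaces.

\begin{theorem}\label{thm:class}
Let $\omega$ be a K\"ahler metric on $X=A\times X_1\times\cdots\times X_r$. The following are equivalent.
\begin{enumerate}
\item All harmonic forms of $\omega$ have constant length.
\item The metric $\omega$ is the product of a translation invariant metric on $A$ and of K\"ahler metrics $\omega_j$ on the $X_j$, and $\omega_j$ is homogeneous whenever $X_j$ is not minimal.
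\end{enumerate}
\end{theorem}

\begin{proof}
By polarisation, 1 means that pointwise scalar products of harmonic forms are constant. On a Riemannian product, the space of harmonic forms is the tensor product of those of the factors. So a product metric satisfies 1 if and only if each factor does.

Assume 2. On $A$ and on the homogeneous factors, the harmonic forms are invariant under a transitive group of isometries. On the minimal factors they are spanned by the powers of $\omega_j$. This proves 1.

Assume 1. Since $H^1(X_j,\RR)=0$, the class of $\omega$ is a sum of K\"ahler classes on the factors. Applying Theorem \ref{thm:prod} repeatedly, we find that $\omega$ is a product metric, and each factor satisfies 1. On $A$ the translation invariant holomorphic $1$-forms are harmonic. Their scalar products are therefore constant, so the metric is translation invariant. If $X_j$ is not minimal, then it has a non-zero primitive class of positive degree by the Lefschetz decomposition, and $\omega_j$ is homogeneous by Theorem \ref{thm:hom}.
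\end{proof}

\begin{corollary}\label{cor:formal}
Let $X=X_1\times\cdots\times X_r$ be a product of irreducible Hermitian symmetric spaces of compact type. A K\"ahler metric on $X$ is formal if and only if it is a product of K\"ahler metrics $\omega_j$, where $\omega_j$ is symmetric unless $X_j$ is a projective space or an odd-dimensional quadric.
\end{corollary}

\begin{proof}
A formal metric satisfies condition 1 of Theorem \ref{thm:class}. On $X_j$ the homogeneous metrics are the symmetric ones, and the adjoint variety of type $G_2$ is not Hermitian symmetric. The condition is thus necessary. It is sufficient because symmetric metrics, K\"ahler metrics on minimal varieties, and products of formal metrics are all formal.
\end{proof}

\begin{remark}
The same argument shows that a rational homogeneous space has a formal K\"ahler metric in a given class if and only if the $K$-invariant metric in this class is formal. This is a condition on the finite-dimensional algebra of invariant forms.
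\end{remark}

\subsection{Quotients of bounded symmetric domains}

Let $M=H/L$ be an irreducible bounded symmetric domain, with $H=\Aut^0(M)$, and let $\omega_0$ be its Bergman metric. The assumptions of Section \ref{sec:sym} on $H$, $L$ and $M$ are satisfied. Invariant forms on $M$ are parallel and are sums of forms of type $(p,p)$. They form an algebra isomorphic to the cohomology of the compact dual. Non-zero invariant primitive forms of positive degree therefore exist unless the compact dual is a projective space or an odd-dimensional quadric. Let $\Gamma\subset H$ be a torsion-free cocompact lattice and set $X=\Gamma\backslash M$.

\begin{theorem}\label{thm:dom}
Let $\eta_0$ be a non-zero real invariant primitive form of positive degree on $M$, and let $z$ be its class on $X$. Then $\omega_0$ is the only K\"ahler metric in $[\omega_0]$ for which the harmonic representative of $z$ has constant length.
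\end{theorem}

\begin{proof}
After rescaling $\eta_0$, the metric $\omega_0$ is $z$-uniform. We claim that $D$ commutes with $\Delta$. For a real function $f$, let $\dot\eta(f)$ be the derivative of $\eta_{sf}$ at $s=0$. It is an exact $(p,p)$-form satisfying
$$\dot\eta(f)\,\omega_0^{m+1}=-(m+1)\,\ddb f\;\eta_0\,\omega_0^m,$$
and by (H4) it is the only one. Multiplication by a parallel form commutes with the Laplacian \cite{Che}. Hence $\dot\eta(\Delta f)=\Delta\dot\eta(f)$, and the claim follows from the formula
$$(Df)\,\omega_0^n=(-1)^p\big(2\,\dot\eta(f)\,\eta_0\,\omega_0^m+m\,\ddb f\;\eta_0^2\,\omega_0^{m-1}\big)-n\,\ddb f\;\omega_0^{n-1}.$$

Let $W$ be an eigenspace of $\Delta$ on real functions, for a non-zero eigenvalue. It is finite-dimensional, stable under $D$, and consists of analytic functions. Let $f\in W$ with $\cL_{\xi_f}\eta_0=0$. The lift of $\xi_f$ to $M$ is a $\Gamma$-invariant element of $\fn$, which is a finite-dimensional representation of $H$ by Proposition \ref{prop:finite}. By Borel's density theorem \cite{Bo}, a vector fixed by $\Gamma$ in such a representation is fixed by $H$. An $H$-invariant vector field vanishes, because $T$ fixes no non-zero tangent vector at $o$. So $f$ is constant, and thus $f=0$. Lemma \ref{lem:range} gives $D(W)=W$.

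Let $\omega$ be a $z$-uniform metric in $[\omega_0]$. The function $h=\omega^n/\omega_0^n-1$ is smooth and has mean zero, so it is a uniform limit of finite sums of non-constant eigenfunctions. We conclude by Proposition \ref{prop:crit}.
\end{proof}

\begin{thebibliography}{GQS67}

\bibitem[AZ16]{AZ} M. Amann and W. Ziller. Geometrically formal homogeneous metrics of positive curvature. \emph{J. Geom. Anal.} 26, 2016.

\bibitem[BM87]{BM} S. Bando and T. Mabuchi. Uniqueness of Einstein K\"ahler metrics modulo connected group actions. In \emph{Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. 10, 1987.

\bibitem[B\"ar15]{Ba} C. B\"ar. Geometrically formal 4-manifolds with nonnegative sectional curvature. \emph{Comm. Anal. Geom.} 23, 2015.

\bibitem[BB17]{BB} R. Berman and B. Berndtsson. Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics. \emph{J. Amer. Math. Soc.} 30, 2017.

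\bibitem[BG13]{BG} L. Biliotti and A. Ghigi. Satake--Furstenberg compactifications, the moment map and $\lambda_1$. \emph{Amer. J. Math.} 135, 2013.

\bibitem[B\l o12]{Bl} Z. B\l ocki. On geodesics in the space of K\"ahler metrics. In \emph{Advances in geometric analysis}, Adv. Lect. Math. 21, 2012.

\bibitem[Bor60]{Bo} A. Borel. Density properties for certain subgroups of semi-simple groups without compact components. \emph{Ann. of Math.} 72, 1960.

\bibitem[BR62]{BR} A. Borel and R. Remmert. \"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten. \emph{Math. Ann.} 145, 1962.

\bibitem[BLY94]{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau. Upper bound for the first eigenvalue of algebraic submanifolds. \emph{Comment. Math. Helv.} 69, 1994.

\bibitem[Che00]{Ch} X. X. Chen. The space of K\"ahler metrics. \emph{J. Differential Geom.} 56, 2000.

\bibitem[Che57]{Che} S.-S. Chern. On a generalization of K\"ahler geometry. In \emph{Algebraic geometry and topology. A symposium in honor of S. Lefschetz}, Princeton University Press, 1957.

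\bibitem[GN09]{GN} J.-F. Grosjean and P.-A. Nagy. On the cohomology algebra of some classes of geometrically formal manifolds. \emph{Proc. Lond. Math. Soc.} 98, 2009.

\bibitem[GQS67]{GQS} V. Guillemin, D. Quillen and S. Sternberg. The classification of the irreducible complex algebras of infinite type. \emph{J. Analyse Math.} 18, 1967.

\bibitem[Huy01]{Hu} D. Huybrechts. Products of harmonic forms and rational curves. \emph{Doc. Math.} 6, 2001.

\bibitem[Kod86]{Kod} K. Kodaira. \emph{Complex manifolds and deformation of complex structures}. Springer, 1986.

\bibitem[Kot01]{Ko} D. Kotschick. On products of harmonic forms. \emph{Duke Math. J.} 107, 2001.

\bibitem[KT03]{KT1} D. Kotschick and S. Terzi\'c. On formality of generalized symmetric spaces. \emph{Math. Proc. Cambridge Philos. Soc.} 134, 2003.

\bibitem[KT11]{KT2} D. Kotschick and S. Terzi\'c. Geometric formality of homogeneous spaces and of biquotients. \emph{Pacific J. Math.} 249, 2011.

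\bibitem[Mok87]{Mok} N. Mok. Uniqueness theorems of Hermitian metrics of seminegative curvature on quotients of bounded symmetric domains. \emph{Ann. of Math.} 125, 1987.

\bibitem[Nag06]{Na} P.-A. Nagy. On length and product of harmonic forms in K\"ahler geometry. \emph{Math. Z.} 254, 2006.

\bibitem[OP11]{OP} L. Ornea and M. Pilca. Remarks on the product of harmonic forms. \emph{Pacific J. Math.} 250, 2011.

\bibitem[Voi02]{Vo} C. Voisin. \emph{Hodge theory and complex algebraic geometry I}. Cambridge University Press, 2002.

\bibitem[Yau78]{Yau} S.-T. Yau. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I. \emph{Comm. Pure Appl. Math.} 31, 1978.

\end{thebibliography}

\end{document}
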